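# Darboux transformations of diffusion kernels: arbitrary order, arbitrary seeds, and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov and Yuan found the transition density of the first-order Darboux transform of a killed Brownian motion, for a positive invariant seed satisfying two further assumptions. We treat transformations of every order with arbitrary seeds, requiring only that their Wronskian does not vanish. One integer at each finite endpoint decides whether the transformed kernel is a heat kernel, and whether it is the Feynman–Kac kernel of the transformed potential. No condition is needed at an infinite endpoint. We also settle the questions of Kuznetsov and Yuan about their two assumptions: one always holds, the other can fail, and neither is needed.

## 1. Known results and what is new

Let $Y$ be Brownian motion on $I=(l,r)$, killed at a continuous rate $c\ge0$, with a reflecting, elastic or killing condition at each non-singular endpoint. We call this a *killed Brownian motion*. Let $p_t$ be its transition density. Kuznetsov and Yuan [1, Theorem 4.8] assume that $h>0$ is $\lambda$-invariant, meaning $\mathbb E_xh(Y_t)=e^{\lambda t}h(x)$, and that

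- **(A1)** $\mathfrak m_h=\sup\,(c-(h'/h)^2)<\infty$;
- **(A2)** the Doob $h$-transform of $Y$ reflects at its non-singular endpoints.

They prove that $e^{-(\mathfrak m_h+2\lambda)t}$ times
$$\frac{h(x)}{h(y)}\,\partial_x\Big[\frac1{h(x)}\int_y^r p_t(x,v)h(v)\,dv\Big]\tag{1}$$
is the transition density of a Brownian motion killed at rate $c-(\log h)''+\mathfrak m_h+2\lambda$. They ask whether (A1) and (A2) always hold, and note that their construction cannot in general be inverted. In [2] they iterate it for the harmonic oscillator.

Pupasov, Samsonov and Günther [3] obtained propagator formulas of every order by eigenfunction expansions. They take distinct real seed eigenvalues, and consider Dirichlet problems on finite intervals and scattering or confining potentials. The algebraic form of our kernels goes back to this work and to Crum [4]. The operator theory of single and double commutation is classical [5, 6].

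The endpoint invariant used below is adapted from the regularization index of Piorkowski and Stanfill [7], who determined how that index changes under a first-order transformation. Related indices are due to Kaltenbäck, Langer and Woracek (see [7]) and to Guliyev [8].

The new results are:

- a necessary and sufficient condition for the transformed kernel to be a heat kernel, in every order, with no growth or smoothness assumption on the continuous potential (Theorem 1);
- the extension of (1) to this setting, where seeds may change sign, have complex eigenvalues or form Jordan chains (Theorem 2);
- answers to the questions about (A1) and (A2) (Corollary 3);
- the exact condition for positivity in order one (Theorem 4).

## 2. Statements

Let $c$ be real and continuous on $I$, and let $L=\frac12\partial^2-c$. Write $W(f,g)=fg'-f'g$, so that $W(f,g)'=2(fLg-gLf)$. Definitions and arguments given at $l$ apply symmetrically at $r$.

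A *realization* of $L$ is a self-adjoint operator in $L^2(I)$ acting as $L$, with separated boundary conditions. Fix a realization $H\le\omega$, and let $p_t$ be the kernel of $e^{tH}$. For $\mu\notin(-\infty,\omega]$, let $\psi_\mu,\varphi_\mu$ be its *Weyl solutions*. These solve $Lf=\mu f$, are square integrable near $l$ and $r$ respectively, and satisfy the boundary condition there. We take them positive for real $\mu>\omega$. The Green function is
$$G_\mu(x,y)=2\psi_\mu(x\wedge y)\varphi_\mu(x\vee y)/w_\mu,\qquad w_\mu=W(\varphi_\mu,\psi_\mu).$$

Call $H$ *admissible* if the following holds at each finite endpoint, stated here for $l$: for some $\mu_0>\omega$ and $z\in I$, the function $u=\psi_{\mu_0}$ satisfies
$$\int_l^z u(x)^{-2}\int_l^x u(y)^2\,dy\,dx<\infty.\tag{2}$$
**Every killed Brownian motion is admissible.** Indeed $\psi_{\mu_0}$ is then increasing, so the outer integrand is at most $x-l$.

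### Depth of a finite endpoint

For a positive continuous $u$ satisfying (2) near $l$, define $d(u)\in\{0,1,\dots,\infty\}$ recursively:
$$d(u)=0\ \text{ if }\int_l u^{-2}<\infty;\qquad\text{otherwise }\ d(u)=1+d(u_-),\quad u_-(x)=\frac1{u(x)\int_x^z u^{-2}}.$$
Section 5 shows that $u_-$ again satisfies (2). The value $d(u)$ is unchanged if $u$ is replaced by a function asymptotic at $l$ to a positive multiple of $u$. Put $d_l=d(\psi_{\mu_0})$.

If $\psi_{\mu_0}\sim C(x-l)^s$ with $s>-\frac12$, then $d_l=\lfloor s+\frac12\rfloor$. For a killed Brownian motion:

- $d_l=0$ at a reflecting or elastic endpoint, which we call a *Robin endpoint*;
- $d_l=1$ at a non-singular killing endpoint;
- $d_l\ge1$ at every other finite endpoint, because $\psi_{\mu_0}$ is convex and vanishes there [9, II.10].

### Seeds

Let $\mathcal C(L)$ consist of the functions $f$ with $L^kf\in C^2$ for all $k\ge0$. Put
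$$f^{[2k]}=(2L)^kf,\qquad f^{[2k+1]}=(f^{[2k]})',\qquad W_L(f_1,\dots,f_m)=\det\big(f_j^{[i-1]}\big).$$
For smooth $c$ this is the ordinary Wronskian.

A *seed space* is a real space $E\subset\mathcal C(L)$ of dimension $n\ge1$ such that $LE\subset E$ and $W_E=W_L(h_1,\dots,h_n)$ has no zeros. Here $h_1,\dots,h_n$ is a basis. Define
$$Af=\frac{W_L(h_1,\dots,h_n,f)}{W_E},\qquad \tilde c=c-(\log|W_E|)'',\qquad \tilde L=\tfrac12\partial^2-\tilde c .$$
Let $q(\mu)=\det(\mu-L|_E)$, and let $\kappa$ be the exponential polynomial with Laplace transform $1/q$. The *transformed kernel* is
$$K_t(x,y)=(-2)^{-n}\int_0^t\kappa(t-s)\,A_xA_y\,p_s(x,y)\,ds,\qquad x\ne y.\tag{3}$$
Identities involving $K$ are understood for $x\neq y$. For a single seed with $Lh=\lambda h$, we have $A=\partial-h'/h$ and $\kappa(t)=e^{\lambda t}$.

If $l$ is finite, let $a_l$ be the dimension of the largest $L$-invariant subspace of $E$ on which $W(\psi_{\mu_0},\cdot)(l+)=0$. For seeds with distinct eigenvalues, $a_l$ counts those that satisfy this boundary condition. Define the *index* of an endpoint $e$ by
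$$j_e=d_e+2a_e-n\quad(e\text{ finite}),\qquad j_e=+\infty\quad(e\text{ infinite}).$$

**Theorem 1.** *Let $H$ be admissible and let $E$ be any seed space.*

**(i)** *Every realization of $\tilde L$ is bounded above. In particular, the Feynman–Kac kernel*
$$\tilde p_t(x,y)\,dy=\mathbb E_x\big[e^{-\int_0^t\tilde c(B_s)ds};\ B_t\in dy,\ t<\tau\big]$$
*is finite. Here $B$ is Brownian motion and $\tau$ is its exit time from $I$.*

**(ii)** *$K=\tilde p$ if and only if $j_l\ge1$ and $j_r\ge1$.*

**(iii)** *The following are equivalent:*

- *(a) $j_l\ge0$ and $j_r\ge0$;*
- *(b) $K$ is the heat kernel of a realization $\tilde H$ of $\tilde L$;*
- *(c) $K$ is nonnegative and is the kernel of a strongly continuous semigroup on $L^2(I)$.*

**(iv)** *In that case $\tilde H$ is admissible and has depth $j_e$ at each finite endpoint $e$. Moreover, $A(\ker q(L))$ is a seed space for $\tilde L$ that transforms $K$ back into $p$.*

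Thus on $\mathbb R$ the identity $K=\tilde p$ holds for every seed space. Whenever $K=\tilde p$ and $\tilde c\ge-m$, the kernel $e^{-mt}K_t$ is the transition density of Brownian motion killed at rate $\tilde c+m$ and on leaving $I$.

For $y\in I$, let $e_y\in E$ be determined by $e_y^{[k]}(y)=0$ for $k\le n-2$ and $e_y^{[n-1]}(y)=1$.

**Theorem 2.** *Suppose that, for all $h\in E$ and all large $\mu$, the product $\varphi_\mu h$ is integrable near $r$ and $W(\varphi_\mu,h)(r-)=0$. Then*
$$K_t(x,y)=A_x\int_y^r p_t(x,v)\,e_y(v)\,dv.\tag{4}$$

For $n=1$ we have $e_y=h/h(y)$, so the right side of (4) is (1).

**Corollary 3.** *Let $h>0$ be $\lambda$-invariant for a killed Brownian motion. Then (1) equals $\tilde p_t(x,y)$, with no further assumption. Assumption (A2) always holds. Assumption (A1) can fail, even for smooth $c$ on $\mathbb R$.*

At a Robin endpoint $e$, write the boundary condition as $\partial_{\rm in}f=\gamma_ef$, where $\partial_{\rm in}$ is the inward derivative. For a seed $h$, put $\sigma_e=\gamma_eh(e)-\partial_{\rm in}h(e)$.

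**Theorem 4.** *Let $Y$ be a killed Brownian motion and let $h$ be any positive solution of $Lh=\lambda h$.*

**(i)** *$K$ is the heat kernel of a realization of $\tilde L$ if and only if $\sigma_e=0$ at every Robin endpoint.*

**(ii)** *$K\ge0$ if and only if $\sigma_e\ge0$ at every Robin endpoint. In that case $e^{-\lambda t}h(x)K_t(x,y)/h(y)$ is the transition density in $I$ of a diffusion with generator $\frac12\partial^2-(h'/h)\partial$. This diffusion is sticky at each endpoint with $\sigma_e>0$.*

## 3. Preliminaries

We use three standard facts. See [10, 11] for (S1), and [11, 12] for (S2).

**(S1) Oscillation and boundary conditions.** Suppose that, for some real $\mu$, the nontrivial real solutions of $Lf=\mu f$ have finitely many zeros. Then all realizations are bounded above and have nonnegative continuous heat kernels. The Friedrichs realization has the Feynman–Kac kernel. For large $\mu$, its Weyl solutions at $l$ are the *principal* solutions, characterized by $\int_l f^{-2}=\infty$.

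Nontrivial real solutions $g_\mu$, for large $\mu$, are the Weyl solutions at $l$ of some realization if and only if
$$g_\mu\in L^2\text{ near }l,\qquad W(g_\mu,g_\nu)(l+)=0\qquad\text{for all large }\mu,\nu.\tag{$*$}$$
In particular, principal solutions satisfy $(*)$.

**(S2) High-energy behaviour.** Normalize $\psi_\mu(z)=1$. Then $\psi_\mu'(z)$ is a Herglotz function, analytic off $(-\infty,\omega]$. It is polynomially bounded at distance at least $\frac12$ from that half-line. By the resolvent identity, so are $\partial_x^i\partial_y^jG_\mu(x,y)$ for $i,j\le1$, locally uniformly in $x<y$. If $\mu=k^2/2$ and $k\to\infty$ in a closed subsector of $0<|\arg k|<\pi/2$, then
$$\psi_\mu'(x)/\psi_\mu(x)\sim k,\qquad \psi_\mu(x)\sim e^{-k(z-x)},$$
locally uniformly in $x$.

**(S3) Interior regularity.** A locally integrable weak solution of $\partial_tU=LU$ is classical, as are all its time derivatives. Solutions converging in $L^1_{\rm loc}$ converge locally uniformly.

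Put $\Delta(\mu)=(-2)^nq(\mu)$. The next lemma contains Crum's identities. We include a proof because $c$ is only continuous.

**Lemma 5.** *The function $\tilde c$ is continuous, $A$ maps $\mathcal C(L)$ into $\mathcal C(\tilde L)$, and $\tilde LA=AL$. Moreover,*
$$W_L(h_1,\dots,h_n,f_1,\dots,f_m)=W_E\,W_{\tilde L}(Af_1,\dots,Af_m),\tag{5}$$
$$W(Af,Ag)=\Delta(\mu)W(f,g)\qquad\text{if }Lf=\mu f,\ Lg=\mu g.\tag{6}$$

*Proof.* We have $(f^{[k]})'=f^{[k+1]}$ for even $k$, and $(f^{[k]})'=f^{[k+1]}+2cf^{[k-1]}$ for odd $k$. So differentiating $W_L$ just raises the order of its last row by one. The resulting entries are $C^1$. Hence $W_E$ and $Af$ are $C^2$.

First let $n=1$, allowing complex $c$, $h$ and $\lambda$. Put $b=h'/h$ and $D=\partial-b$. Then
$$(Df)'=2(L-\lambda)f-bDf.$$
This gives $\tilde LD=DL$ and (6). It also shows that $(Df)^{[k]}$, formed with $\tilde L$, equals $f^{[k+1]}$ plus a combination of lower $f^{[i]}$. Since $Dh=0$, row operations give (5).

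In general, choose an eigenfunction in the complexification $E_{\mathbb C}$, apply the corresponding $D$, and repeat with $DE_{\mathbb C}$. On any interval where the successive seeds have no zeros, $W_E$ is a constant times their product, and
$$A=D_n\cdots D_1.\tag{7}$$
The identities hold on such intervals. Since $W_E\neq0$, these intervals cover a dense set, and continuity finishes the proof. ∎

Both $Af-f^{[n]}$ and $(Af)'-f^{[n+1]}$ are combinations of lower $f^{[k]}$. Consequently, writing $\mathbf f=(f,f')^{\mathsf T}$ for a solution of $Lf=\mu f$,
$$(Af,(Af)')^{\mathsf T}=T(\mu,x)\,\mathbf f,\qquad \det T=\Delta(\mu),\tag{8}$$
where $T$ is polynomial in $\mu$ of degree at most $n$. Let $(P,Q)$ be its first row, whose coefficients are $C^1$ in $x$. On solutions of the heat equation, $A$ acts as $P(\partial_t,x)+Q(\partial_t,x)\partial_x$.

**Lemma 6.** *The integral (3) converges, and for all large $\mu$,*
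$$\int_0^\infty e^{-\mu t}K_t(x,y)\,dt=\tilde G_\mu(x,y):=\frac{2\,A\psi_\mu(x\wedge y)\,A\varphi_\mu(x\vee y)}{W(A\varphi_\mu,A\psi_\mu)}.\tag{9}$$

*Proof.* Let $x<y$ and $i,j\le1$. Write $p_t=(2\pi\mathrm i)^{-1}\int_\Gamma e^{\mu t}G_\mu\,d\mu$, where $\Gamma$ consists of the rays $\omega+1+\rho e^{\pm3\pi\mathrm i/4}$, $\rho\ge0$.

By (S2), $\partial_x^i\partial_y^jG_\mu$ decays faster than every power on $\Gamma$. By Phragmén–Lindelöf, it does so in the whole sector to the right of $\Gamma$. We may therefore move $\Gamma$ to the line $\operatorname{Re}\mu=\omega+1$.

It follows that $\partial_t^k\partial_x^i\partial_y^jp_t$ vanishes at $t=0+$, is $O(e^{(\omega+1)t})$, and has Laplace transform $\mu^k\partial_x^i\partial_y^jG_\mu$. So the transform of $K$ is $2A\psi_\mu(x)A\varphi_\mu(y)/(\Delta(\mu)w_\mu)$. Now apply (6). ∎

By (9), the problem is to decide when $A\psi_\mu$ and $A\varphi_\mu$ are Weyl solutions.

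## 4. Semiboundedness and infinite endpoints

The intermediate potentials in (7) may have infinitely many poles. The arguments in this section therefore avoid that factorization.

**Proposition 7.** *Let $\mu_*$ exceed $\omega$ and the moduli of the roots of $q$. On every compact interval $[x_1,x_2]\subset I$, the operator $\tilde L$ has at most $4(n+1)$ Dirichlet eigenvalues above $\mu_*$.*

*Proof.* Let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, so that $W(f,g)=\mathbf f^{\mathsf T}J\mathbf g$ and $T^{\mathsf T}JT=\Delta J$. The matrix
$$\mathsf B(\mu,\nu,x)=T(\mu,x)^{\mathsf T}J\,\frac{T(\nu,x)-T(\mu,x)}{2(\nu-\mu)}$$
is polynomial in $\nu$ of degree at most $n$. If $Lf=\mu f$ and $Lg=\nu g$, Green's formula gives
$$\int_{x_1}^{x_2}Af\,Ag=\Delta(\mu)\int_{x_1}^{x_2}fg+\big[\mathbf f^{\mathsf T}\mathsf B(\mu,\nu,\cdot)\mathbf g\big]_{x_1}^{x_2}.\tag{10}$$
This holds first for $\nu\ne\mu$, and then for $\nu=\mu$ by continuity.

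Suppose there are $N>4(n+1)$ real orthonormal Dirichlet eigenfunctions with eigenvalues $\mu_i>\mu_*$. By (8) they have the form $Af_i$, with $Lf_i=\mu_if_i$. Choose a nonzero real vector $(\beta_j)$ satisfying the $4(n+1)$ linear conditions
$$\sum_j\beta_j\mu_j^k\,\mathbf f_j(x)=0,\qquad 0\le k\le n,\quad x\in\{x_1,x_2\}.$$
Put $F=\sum\beta_jf_j$. Apply (10) to $f_i,f_j$, multiply by $\beta_j$ and sum over $j$. The boundary terms vanish, leaving $\beta_i=\Delta(\mu_i)\int f_iF$. Hence
$$\int_{x_1}^{x_2}F^2=\sum_i\frac{\beta_i^2}{\Delta(\mu_i)},\qquad \int_{x_1}^{x_2}F\,(L-\omega)F=\sum_i\frac{\beta_i^2(\mu_i-\omega)}{\Delta(\mu_i)}.$$
The numbers $\Delta(\mu_i)$ have a common sign. The first identity forces it to be positive, so the second integral is positive.

But $F$ and $F'$ vanish at $x_1$ and $x_2$. The extension of $F$ by zero thus lies in the domain of $H$, which contradicts $H\le\omega$. ∎

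By Sturm's oscillation theorem, nontrivial real solutions of $\tilde Lg=\mu g$ with $\mu\ge\mu_*$ have finitely many zeros. With (S1), this proves **Theorem 1(i)**. The same argument applies to a seed space defined only on a subinterval.

**Proposition 8.** *If $l=-\infty$, then $A\psi_\mu$ is principal at $l$ for all large $\mu$.*

*Proof.* The argument is in the spirit of the local Borg–Marchenko theorem. Let $\tilde\psi_\mu$ be the Weyl solution at $l$ of the Friedrichs realization of $\tilde L$, which exists by Proposition 7. Normalize $\psi_\mu(z)=\tilde\psi_\mu(z)=1$, and set
$$\Phi(k)=W(A\psi_\mu,\tilde\psi_\mu),\qquad\mu=k^2/2.$$
This Wronskian does not depend on $x$.

The distance from $k^2/2$ to $(-\infty,0]$ is at least $(\operatorname{Re}k)^2/2$. Evaluating $\Phi$ at $z$, and using (8) and (S2), we find $k_0>0$ and $m$ such that $\Phi_1=k^{-m}\Phi$ is analytic and bounded in $\operatorname{Re}k\ge k_0$.

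Now evaluate $\Phi$ at any $x<z$. On the ray $k=k_0+\rho e^{\pi\mathrm i/4}$, (8) and (S2) give
$$|\Phi_1(k)|\le C_x|k|^{C}e^{-2(z-x)\operatorname{Re}k}.$$
Since $z-x$ is arbitrarily large, $e^{R(k-k_0)}\Phi_1(k)$ is bounded on this ray for every $R>0$.

Apply Phragmén–Lindelöf in the two sectors into which the ray cuts the half-plane, and then in the half-plane itself. We obtain
$$|\Phi_1(k)|\le\|\Phi_1\|_\infty e^{-R(\operatorname{Re}k-k_0)}.$$
Letting $R\to\infty$ gives $\Phi\equiv0$. So for large $\mu$, $A\psi_\mu$ is a multiple of $\tilde\psi_\mu$, and it is nonzero by (8). ∎

## 5. Finite endpoints

We work on $(l,z)$, shrink $z$ when necessary, and temporarily allow complex potentials. The constructions below adapt those of [7] to complex seeds, Jordan chains and non-Friedrichs conditions.

Let $u>0$ satisfy (2), and put
$$M(x)=\int_l^xu^2,\qquad S(x)=\int_x^zu^{-2}.$$
By Fubini, (2) says that $\int_l u^2S<\infty$. Therefore $M(x)S(x)\le\int_l^xu^2S\to0$ as $x\to l$.

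If $S(l+)=\infty$, then $\int_l^xu_-^2=1/S$ and $u_-^{-2}/S=u^2S$. So $u_-$ satisfies (2).

Put $u_+=M/u$. Then $\int_x^zu_+^{-2}=1/M(x)-1/M(z)$. It follows that $u_+$ satisfies (2), that $\int_lu_+^{-2}=\infty$, and that $(u_+)_-\sim u$. Thus $d(u_+)=d(u)+1$.

A *family of type $u$* consists of solutions $L\theta_\mu=\mu\theta_\mu$, with Cauchy data entire in $\mu$, such that

- $\theta_\mu/u\to1$ at $l$, locally uniformly in $\mu$;
- $W(\theta_\nu,\theta_\mu)(l+)=0$ for all $\mu,\nu$.

For such a family,
$$W(\theta_\nu,\theta_\mu)(x)=2(\mu-\nu)\int_l^x\theta_\nu\theta_\mu.\tag{11}$$
The Wronskian condition need only be checked for one $\nu$, because of the identity
$$fW(g,k)+gW(k,f)+kW(f,g)=0.\tag{12}$$

An admissible $H$ has a family of type $u=\psi_{\mu_0}$, namely
$$\theta_\mu=u\sum_{k\ge0}(2(\mu-\mu_0))^kF_k,\qquad F_0=1,\quad F_{k+1}(x)=\int_l^xu(y)^{-2}\Big(\int_l^yu^2F_k\Big)dy.$$
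Indeed $F_k\le F_1^k/k!$, $F_1(l+)=0$, and $W(u,\theta_\mu)(l+)=0$. For $\mu>\omega$, the solution $\theta_\mu$ is square integrable near $l$ and satisfies the boundary condition, so it is a multiple of $\psi_\mu$. In particular $d_l$ does not depend on $\mu_0$.

Given a family, let $\mathcal V$ be the span of all $\partial_\mu^i\theta_\mu$, with $i\ge0$ and $\mu\in\mathbb C$.

**Lemma 9.** *(a) If $Lh=\lambda h$ and $W(h,\theta_\lambda)=1$, then $W(h,\theta_\mu)\to1$ at $l$, locally uniformly in $\mu$. If also $d(u)\ge1$, then $h\sim uS$.*

*(b) Let $E$ be a finite-dimensional complex $L$-invariant space, and fix $\nu$. The largest invariant subspace of $E$ on which $W(\theta_\nu,\cdot)(l+)=0$ is $E\cap\mathcal V$. Every eigenfunction in $\mathcal V$ is a multiple of some $\theta_\lambda$.*

*Proof.* (a) We have $(h/\theta_\lambda)'=-\theta_\lambda^{-2}$. Hence $h/\theta_\lambda=O(1+S)$, and $h/\theta_\lambda\sim S$ if $S(l+)=\infty$. By (11) and (12),
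$$W(h,\theta_\mu)=\frac{\theta_\mu}{\theta_\lambda}+\frac h{\theta_\lambda}W(\theta_\lambda,\theta_\mu)=1+o(1)+O((1+S)M)\to1.$$

(b) By (11) and Cauchy's formula, $W(\theta_\nu,\cdot)(l+)=0$ on $\mathcal V$. By (a), an eigenfunction satisfying this condition is a multiple of some $\theta_\lambda$. Also, $L-\lambda$ maps $\mathcal V$ onto itself for every $\lambda$.

Let $E_0$ be an invariant subspace satisfying the condition, and argue by induction along a triangular basis. If $h\in E_0$ and $(L-\lambda)h\in\mathcal V$, choose $v\in\mathcal V$ with $(L-\lambda)(h-v)=0$. Then $h-v$ satisfies the condition, so it is a multiple of $\theta_\lambda$. Thus $h\in\mathcal V$. ∎

**Lemma 10.** *Let $h\not\equiv0$ solve $Lh=\lambda h$, and put $D=\partial-h'/h$.*

*(a) If $h\in\mathcal V$, the transformed operator has a family of type $u_+$ satisfying $D\theta_\mu=2(\mu-\lambda)\theta^+_\mu$.*

*(b) If $h\notin\mathcal V$ and $d(u)\ge1$, then $\theta_\mu^-=D\theta_\mu$ is a family of type $u_-$.*

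*In both cases $h$ has no zeros near $l$, and the space associated with the new family is $D\mathcal V$.*

*Proof.* (a) Take $h=\theta_\lambda$ and $\theta_\mu^+=h^{-1}\int_l^xh\theta_\mu$. Then $\theta_\mu^+\sim u_+$, and (11) gives the stated relation. Since $u_+\in L^2$, the Wronskian $W(\theta_\nu^+,\theta_\mu^+)$ has a limit at $l$. A nonzero limit would give $(\theta_\mu^+/\theta_\nu^+)'\sim Cu_+^{-2}$ with $C\neq0$. This is impossible, because the ratio tends to $1$ while $\int_lu_+^{-2}=\infty$.

(b) Normalize $W(h,\theta_\lambda)=1$. By Lemma 9(a), $\theta_\mu^-=W(h,\theta_\mu)/h\sim1/(uS)=u_-$. Also $\theta_\lambda^-=1/h$, and
$$W(1/h,\theta_\mu^-)=2(\mu-\lambda)\theta_\mu/h\to0.$$

The assertion about $D\mathcal V$ follows by differentiating in $\mu$. ∎

We return to real potentials.

**Proposition 11.** *Let $l$ be finite. If $j_l\ge0$, then the solutions $A\psi_\mu$ satisfy $(*)$. For large $\mu$ they are asymptotic to nonzero multiples of a function that satisfies (2) and has depth $j_l$. In particular, they are principal exactly when $j_l\ge1$. If $j_l<0$, then $(*)$ fails.*

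*Proof.* **Case $j_l\ge0$.** By Lemma 9(b), $a_l=\dim(E_{\mathbb C}\cap\mathcal V)$. Consider one step of Lemma 10 with $h\in E_{\mathbb C}$. Since $\ker D=\mathbb Ch\subset E_{\mathbb C}$,
$$DE_{\mathbb C}\cap D\mathcal V=D(E_{\mathbb C}\cap\mathcal V).$$
So a step of kind (a) lowers the dimension of this intersection by one, and a step of kind (b) preserves it.

As long as the intersection is nonzero, it contains an eigenfunction. We can therefore begin the factorization (7) with $a_l$ steps of kind (a), reaching depth $d_l+a_l$. Each of the remaining $n-a_l$ seeds lies outside the current space $\mathcal V$. Since $j_l\ge0$, the depth is at least one before each of these steps, so Lemma 10(b) applies.

We end with a family of depth $d_l+a_l-(n-a_l)=j_l$. For large $\mu$, its members are nonzero multiples of $A\psi_\mu$.

**Case $j_l<0$.** Suppose that $g_\mu=A\psi_\mu$ satisfies $(*)$. By Proposition 7, after changing signs, each $g_\mu$ with $\mu$ large is positive near $l$.

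Fix a large $\nu$ and put $E'=E\oplus\mathbb R\psi_\nu$. By (5), this is a seed space near $l$. Its index is $j_l+1$, and its operator is $A'=(\partial-g_\nu'/g_\nu)A$.

For $\mu>\nu$, put $F=\int_l^xg_\nu g_\mu$. By $(*)$,
$$W(g_\nu,g_\mu)=2(\mu-\nu)F>0$$
near $l$. So $g_\mu/g_\nu$ is increasing, and $g_\mu\le Cg_\nu$ near $l$. The solution $A'\psi_\mu$ is a multiple of $F/g_\nu$, and
$$\int_l\frac{g_\nu^2}{F^2}\ge\frac1C\int_l\frac{F'}{F^2}=\infty.$$
Thus the solutions $A'\psi_\mu$ are principal, and by (S1) they again satisfy $(*)$.

After $-j_l$ such enlargements we have a seed space of index $0$ whose transformed solutions are principal. This contradicts the first case. ∎

## 6. Proof of Theorem 1

Part (i) was proved in Section 4.

**Part (iii).** Assume (a). By Propositions 8 and 11 and (S1), $A\psi_\mu$ and $A\varphi_\mu$ are the Weyl solutions of a realization $\tilde H$. Its Green function is $\tilde G_\mu$. Lemma 6 and uniqueness of the Laplace transform give (b). By (S1), (b) implies (c).

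Assume (c). The semigroup is self-adjoint because $K$ is symmetric. By Tonelli and (9), its resolvent $R_\mu$ has kernel $\tilde G_\mu$ for large $\mu$. Choose a real $f\in C_c(I)$ with $\int fA\psi_\mu=0$ and $\int fA\varphi_\mu\ne0$. Then $R_\mu f$ vanishes near $r$ and is a nonzero multiple of $A\psi_\mu$ near $l$. In particular $A\psi_\mu\in L^2$ near $l$.

Since $(\mu-\tilde L)R_\mu f=f$, the generator acts on $R_\mu f$ as $\tilde L$. Apply the symmetry of the generator and Green's formula to two such functions, with parameters $\mu$ and $\nu$. This gives $W(A\psi_\mu,A\psi_\nu)(l+)=0$. So $(*)$ holds, and $j_l\ge0$ by Proposition 11. Likewise $j_r\geq0$.

**Part (ii).** By (9) and (S1), $K=\tilde p$ exactly when, for large $\mu$, $A\psi_\mu$ is principal at $l$ and $A\varphi_\mu$ is principal at $r$. Principal solutions satisfy $(*)$. So Propositions 8 and 11 show that this is equivalent to $j_l,j_r\ge1$.

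**Part (iv).** Admissibility and the value of the depth follow from Proposition 11.

Let $\mathcal N=\ker q(L)$, which contains $E$. The equation $q(L)f=0$ is a traceless first-order linear system for $(f^{[0]},\dots,f^{[2n-1]})$. Hence $\mathcal N$ is a seed space of dimension $2n$ with constant Wronskian. Its operator is $2^nq(L)$, since both operators have leading term $f^{[2n]}$ and annihilate $\mathcal N$.

By (5), $A\mathcal N$ is a seed space for $\tilde L$ with Wronskian proportional to $1/W_E$, and its operator $A^\dagger$ satisfies $A^\dagger A=2^nq(L)$. The twice-transformed potential is therefore $c$. By Lemma 6, the twice-transformed kernel has Laplace transform $G_\mu$, so it equals $p$. ∎

**Remark (intertwining).** Suppose $c$ is smooth and $\tilde H$ is a realization of $\tilde L$. Then $e^{t\tilde H}A=Ae^{tH}$ on $C_c^\infty(I)$ if and only if $\tilde H$ has heat kernel $K$. Indeed, after a Laplace transform, the relation says that $A(\mu-H)^{-1}f$ lies in the domain of $\tilde H$. As $f$ varies, this function equals arbitrary multiples of $A\psi_\mu$ near $l$ and of $A\varphi_\mu$ near $r$. So Theorem 1(iii) also decides exactly when the intertwining of generators extends to semigroups.

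## 7. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Fix $y$ and put $U(t,x)=\int_y^rp_t(x,v)e_y(v)\,dv$. The same integral with $|e_y|$ has a Laplace transform that is locally bounded in $x$. By truncation and (S3), the integral converges absolutely and $U$ is a classical solution for $t>0$.

For large $\mu$, let $g=(\mu-L|_E)^{-1}e_y$. If $Lf=\mu f$, then $W(f,g)'=-2fe_y$. We claim that also
$$W(f,g)(y)=2Af(y)/\Delta(\mu).\tag{13}$$
Let $f_0$ solve $Lf_0=\mu f_0$ with the same Cauchy data as $g$ at $y$. We have $g^{[k+2]}=2\mu g^{[k]}-2e_y^{[k]}$. Therefore, at $y$,
$$f_0^{[k]}=g^{[k]}\quad(k\le n),\qquad f_0^{[n+1]}=g^{[n+1]}+2.$$
Since $Ag\equiv0$, it follows that $Af_0(y)=0$ and $(Af_0)'(y)=2$. Applying (6) to $f,f_0$ gives (13).

Integrating $G_\mu(x,\cdot)e_y$ over $(y,r)$, and using $W(\varphi_\mu,g)(r-)=0$, we find the Laplace transform
$$\widehat U(\mu,x)=\begin{cases}\psi_\mu(x)\,W(\varphi_\mu,g)(y)/w_\mu,&x<y,\\ g(x)+\varphi_\mu(x)\,W(\psi_\mu,g)(y)/w_\mu,&x>y.\end{cases}$$
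Apply $P(\mu,x)+Q(\mu,x)\partial_x$. By (13), the terms containing Wronskians give $\tilde G_\mu(x,y)$.

The term $g(x)$ contributes $P(\mu,x)g+Q(\mu,x)g'-Ag$, because $Ag=0$. This is a polynomial in $\mu$, since each $(\mu^k-L^k)(\mu-L|_E)^{-1}e_y$ is.

Thus $A_xU$ and $K$, viewed as distributions supported in $t\ge0$, have Laplace transforms differing by a polynomial. Their difference is supported at $t=0$, which proves (4). ∎

*Proof of Corollary 3.* For large $\mu$, invariance gives $(\mu-\lambda)\int G_\mu(x,v)h(v)\,dv=h(x)$. So $\psi_\mu h$ is integrable near $l$ and $\varphi_\mu h$ is integrable near $r$. Green's formula gives
$$(\mu-\lambda)\int G_\mu(x,v)h(v)\,dv=h(x)+\frac{\varphi_\mu(x)W(\psi_\mu,h)(l+)-\psi_\mu(x)W(\varphi_\mu,h)(r-)}{w_\mu}.$$
By linear independence, both boundary Wronskians vanish. Hence $a_e=1$ and $j_e=d_e+1\ge1$ at each finite endpoint. Theorems 1 and 2 show that (1) equals $\tilde p_t(x,y)$, also for $x=y$ by continuity.

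The increasing fundamental solution of the $h$-transform of $Y$, with parameter $\mu-\lambda$, is $\psi_\mu/h$. Its derivative with respect to the scale $2h^{-2}dx$ is $\frac12W(h,\psi_\mu)$, which tends to $0$ at $l$. This is the reflecting condition. The same holds at $r$, which proves (A2).

For (A1), take a smooth, bounded, nondecreasing function $b$ on $\mathbb R$ with $b'$ unbounded. Put
$$h(x)=\exp\int_0^xb,\qquad c=\tfrac12(b'+b^2)\ge0.$$
Then $h(B_t)e^{-\int_0^tc(B_s)ds}/h(B_0)$ is the stochastic exponential of $\int b(B_s)\,dB_s$. It is a martingale because $b$ is bounded, so $h$ is $0$-invariant. But $c-(h'/h)^2=\frac12(b'-b^2)$ is unbounded above. ∎

In this example no constant shift makes $\tilde c$ a killing rate. Formula (1) still gives its Feynman–Kac kernel.

## 8. Proof of Theorem 4

**Part (i).** At a finite non-Robin endpoint, $j_e\ge d_e-1\ge0$. At a Robin endpoint, $j_e=1$ if $\sigma_e=0$, and $j_e=-1$ otherwise. Apply Theorem 1(iii).

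**Part (ii).** Put $F=hA\psi_\mu=W(h,\psi_\mu)$. Then $F'=2(\mu-\lambda)h\psi_\mu$. If $l$ is Robin, then $F(l+)=\sigma_l\psi_\mu(l+)$.

Suppose $\sigma_l<0$. Then $A\psi_\mu<0$ near $l$. Fix $y<y+\delta$ in $I$ and put $\rho=-\varphi_\mu'(y)/\varphi_\mu(y)$. The function $\varphi_\mu$ is positive and decreasing, with $\varphi_\mu''\ge2\mu\varphi_\mu$. Hence
$$\rho\ge2\mu\int_0^\delta(1-\rho s)_+\,ds,$$
so $\rho\to\infty$ as $\mu\to\infty$. Thus $A\varphi_\mu(y)<0$ for large $\mu$. For such $\mu$ and for $x$ near $l$,
$$\tilde G_\mu(x,y)=-\frac{A\psi_\mu(x)A\varphi_\mu(y)}{(\mu-\lambda)w_\mu}<0.$$
So $K$ takes negative values.

Now suppose all $\sigma_e\ge0$. Consider a diffusion $Z$ with scale density $h^2$ and speed density $2h^{-2}$. Its generator is
$$\mathcal G=\tfrac12\partial^2-(h'/h)\partial=h(\tilde L-\lambda)h^{-1},$$
and $\mathcal GF=(\mu-\lambda)F$. Choose its behaviour at $l$ as follows.

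- If $j_l\ge1$, then $F$ is principal for $\mathcal G$. Kill $Z$ if it reaches $l$.
- If $j_l=0$, then $d_l=1$ and $a_l=0$. By Lemma 9(a), $h^2$ and $h^{-2}$ are integrable at $l$, and $F'/h^2=2(\mu-\lambda)\psi_\mu/h\to0$. Let $Z$ reflect.
- If $l$ is Robin and $\sigma_l>0$, then $h(l+)>0$ and
$$(F'/h^2)(l+)=\frac{2}{\sigma_lh(l+)}\,\mathcal GF(l+).$$
Give the speed measure an atom $2/(\sigma_lh(l+))$ at $l$, so that $Z$ is sticky there.

In each case $F$ is a multiple of the increasing fundamental solution of $Z$. Make the corresponding choice at $r$.

By the Green function formula for diffusions [9, II.7–II.11], the resolvent density of $Z$ at $\mu-\lambda$ is $h(x)\tilde G_\mu(x,y)/h(y)$. Lemma 6 then identifies its transition density as $e^{-\lambda t}h(x)K_t(x,y)/h(y)$. In particular $K\ge0$. ∎

## 9. Examples

**A non-invariant seed.** On $\mathbb R$, take $c=(x^6+3x^2)/2$ and $h=e^{x^4/4}$, so that $Lh=0$. The $h$-transform has drift $x^3$ and explodes. Hence $h$ is not invariant and [1] does not apply. By Theorem 1, formula (3) is nevertheless the Feynman–Kac kernel of $\tilde c=(x^6-3x^2)/2$.

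**Inversion.** For Brownian motion on $(0,\infty)$ killed at $0$, take $h=e^{-\gamma x}$ with $\gamma>0$. Then $j_0=0$, and $K$ is the density of Brownian motion with the elastic condition $f'(0)=\gamma f(0)$. For $\gamma=1$ this inverts the transformation in [1, Section 5.3].

**Deleting eigenvalues.** Let $H$ be admissible, and let $E$ be spanned by $n$ of its $L^2$ eigenfunctions with nonvanishing Wronskian. Then $a_e=n$ at each finite endpoint, and the hypothesis of Theorem 2 holds. So (4) gives $\tilde p$, even when every seed changes sign.

**Bessel singularities.** On $(0,\infty)$, let $c=\ell(\ell+1)/(2x^2)+c_0$, where $\ell\ge0$ and $c_0\ge0$ is continuous on $[0,\infty)$. Then $d_0=\lfloor\ell+\frac32\rfloor$. Take seeds with distinct eigenvalues and nonvanishing Wronskian. Suppose $n_+$ of them behave like $x^{\ell+1}$ at $0$ and the other $n_-$ behave like $x^{-\ell}$. Then $K=\tilde p$ exactly when $n_--n_+\le\ell+\frac12$, and $K$ is a heat kernel exactly when $n_--n_+\le\ell+\frac32$.
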